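\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Area under an excursion]{Exact asymptotics for the area of a random walk excursion under the Cram\'er condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact tail and local asymptotics for the area under the positive excursion of a random walk with finite negative mean, assuming only that $\e e^{\lambda X}=1$ for some $\lambda>0$. No lattice or further moment assumption is made, and all constants are explicit. The tail has the form $Cx^{-1/4}e^{-\psi\sqrt x}$ if and only if such a $\lambda$ exists and $\e Xe^{\lambda X}<\infty$. The same criterion settles a conjecture of Kulik and Palmowski on the $GI/GI/1$ queue.
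\end{abstract}
\maketitle

\section{Introduction and statement of results}
Let $X,X_1,X_2,\ldots$ be i.i.d. real random variables and $S_n=X_1+\dots+X_n$. The first positive excursion of this walk has duration and area
$$
\tau:=\min\{n\ge1:S_n\le0\},\qquad A_\tau:=\sum_{k=1}^{\tau-1}S_k.
$$
For centred walks with finite variance the tail of $A_\tau$ is of order $x^{-1/3}$, see Vysotsky \cite{V10} and Perfilev and Wachtel \cite{PW18}. We assume throughout that
$$
\mu:=-\e X\in(0,\infty)\quad\text{and}\quad\pr(X>0)>0.
$$
For heavy-tailed increments a large area is then produced by one early jump. Exact asymptotics in this case are due to Borovkov, Boxma and Palmowski \cite{BBP03} and to Denisov, Perfilev and Wachtel \cite{DPW21}.

For light tails put $\varphi(z):=\e e^{zX}$ and consider the Cram\'er condition
\begin{equation}\label{cramer}
\varphi(\lambda)=1\quad\text{for some }\lambda>0.
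\end{equation}
For complex $z$ close to $[0,\lambda]$ with $0\le\re z\le\lambda$ define
$$
J(z):=-\int_0^z\log\varphi(u)\,du,\qquad\theta:=2\sqrt{J(\lambda)},\qquad q:=1-\e e^{\lambda S_\tau}\in(0,1).
$$
Duffy and Meyn \cite{DM14} identified the logarithmic rate, $\log\pr(A_\tau>x)\sim-\theta\sqrt x$. Explicit computations for special queues by Guillemin and Pinchon \cite{GP98} and Kearney \cite{K04} lead to tails of the form
\begin{equation}\label{KP}
Cx^{-1/4}e^{-\psi\sqrt x},\qquad C,\psi>0.
\end{equation}
Kulik and Palmowski \cite{KP11} conjectured this form for the area under the queue length during a busy period of any stable $GI/GI/1$ queue with light-tailed service times.

The closest earlier result is that of Perfilev and Wachtel \cite{PW18}. For integer valued aperiodic walks satisfying \eqref{cramer} and $\varphi''(\lambda)<\infty$ they proved
\begin{equation}\label{PW}
\pr(A_\tau=x)\sim\varkappa x^{-3/4}e^{-\theta\sqrt x}
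\end{equation}
with some $\varkappa>0$. They left open the non-lattice case, both for local probabilities and for the tail. We show that \eqref{cramer} by itself is enough for exact asymptotics.

\begin{theorem}\label{T1}
Assume \eqref{cramer}. Then, for every sufficiently small $\delta>0$, as $x\to\infty$,
\begin{equation}\label{main}
\pr(A_\tau>x)\sim\frac{q\sqrt{2\mu}}{2\pi\theta}\int_{-\delta}^\delta e^{-2\sqrt{xJ(\lambda+iw)}}\,dw.
\end{equation}
In particular,
\begin{equation}\label{const}
\lim_{x\to\infty}x^{1/4}e^{\theta\sqrt x}\,\pr(A_\tau>x)=q\sqrt{\frac{\mu}{2\pi\theta\varphi'(\lambda)}},
\end{equation}
where the right hand side is zero if $\varphi'(\lambda)=\e Xe^{\lambda X}=\infty$.
\end{theorem}

We call $X$ arithmetic if it is concentrated on $h\mathbb Z$ for some $h>0$. After rescaling, an arithmetic $X$ is integer valued and its values have greatest common divisor one, and we always use this normalisation. Put
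$$
M:=\max_{k\ge0}S_k,\qquad\omega(u):=\pr(M<u\le-X).
$$

\begin{theorem}\label{T2}
Assume \eqref{cramer}. If $X$ is not arithmetic then, for every $h>0$,
$$
\pr(x<A_\tau\le x+h)\sim\frac{\theta h}{2\sqrt x}\,\pr(A_\tau>x).
$$
If $X$ is arithmetic and $d$ is the largest integer such that $X\in b+d\mathbb Z$ a.s. for some integer $b$, then, along the integers,
$$
\pr(A_\tau=x)=(\chi(x)+o(1))\frac{\theta}{2\sqrt x}\,\pr(A_\tau>x).
$$
Here, with congruences taken modulo $d$,
$$
\chi(x):=\frac d{2\mu}\sum_{n=1}^{2d}\mathbf 1\Big\{b\frac{n(n+1)}2\equiv x\Big\}\sum_{u\equiv nb}\omega(u).
$$
In the aperiodic case $d=1$ one has $\chi\equiv1$.
\end{theorem}

Thus \eqref{PW} holds without the assumption on $\varphi''(\lambda)$ as soon as $\varphi'(\lambda)<\infty$, and
$$
\varkappa=q\sqrt{\frac{\mu\theta}{8\pi\varphi'(\lambda)}}.
$$
The next result shows that the remaining assumptions are necessary, and that other powers of $x$ appear when $\varphi'(\lambda)=\infty$.

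\begin{theorem}\label{T3}
{\rm(a)} The tail $\pr(A_\tau>x)$ is asymptotically of the form \eqref{KP} if and only if \eqref{cramer} holds and $\varphi'(\lambda)<\infty$.

{\rm(b)} Assume \eqref{cramer} and let $V(s):=1-\varphi(\lambda-s)$ be regularly varying at zero with index $\alpha\in(0,1]$. Define $s_x\to0$ by $2\sqrt x\,s_xV(s_x)=(1+\alpha)\theta$. Then $s_x$ is regularly varying with index $-1/(2+2\alpha)$, and
$$
\pr(A_\tau>x)\sim\frac{q\sqrt{2\mu}}{(1+\alpha)\,\theta\,\Gamma(\alpha/(1+\alpha))}\,s_xe^{-\theta\sqrt x}.
$$
\end{theorem}

Consider finally a $GI/GI/1$ queue with service times $\sigma_k$ and interarrival times $\vartheta_k$, and take $X_k=\sigma_k-\vartheta_k$. The first busy period has length $B=\sigma_1+\dots+\sigma_\tau$. The area under the queue length $Q$ is the total sojourn time of the customers served, so $\int_0^BQ(u)\,du=A_\tau+B$.

\begin{theorem}\label{T4}
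If \eqref{cramer} holds then
$$
\pr\Big(\int_0^BQ(u)\,du>x\Big)\sim\e e^{\lambda\sigma_1}\,\pr(A_\tau>x).
$$
The left hand side is asymptotically of the form \eqref{KP} if and only if \eqref{cramer} holds and $\e\sigma_1e^{\lambda\sigma_1}<\infty$.
\end{theorem}

So the conjecture of \cite{KP11} is true for bounded, gamma and phase-type service times, for example, but not for all light-tailed ones. For the $M/M/1$ queue with service rate one and load $\rho$ we have $q=1-\rho$, $\varphi'(\lambda)=\mu$ and $\e e^{\lambda\sigma_1}=1/\rho$. This gives $C=(1-\rho)/(\rho\sqrt{2\pi\theta})$, the constant obtained in \cite{GP98} subject to two conjectures. When \eqref{cramer} fails we only exclude \eqref{KP} and do not determine the asymptotics.

The time-dependent change of measure that we use comes from Dobrushin and Hryniv \cite{DH96} and from \cite{PW18}. We also follow \cite{PW18} in summing local limit theorems over the duration. The additional difficulty is that under \eqref{cramer} alone the tilted walk need not obey any limit theorem. We therefore use Gaussian approximations only for excursions started at a high level. The initial part of the path is handled by comparing positive quantities, in the spirit of the ratio limit theorem of Chung and Erd\H os \cite{CE51}.

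\section{Time-dependent change of measure}
We write $c,C$ for positive constants that may change from line to line. Put
$$
T_n:=S_1+\dots+S_n,\qquad\tau_y:=\min\{n\ge1:y+S_n\le0\},
$$
$$
A(y):=\sum_{k=1}^{\tau_y-1}(y+S_k),\qquad U(y,a):=\pr(A(y)>a).
$$
The function $U$ is nondecreasing in $y$, and $A(y)=ny+T_n$ on $\{\tau_y=n+1\}$.

In this section and the next we do not assume \eqref{cramer}. We set
\begin{equation}\label{lambda}
\lambda:=\sup\{s\ge0:\varphi(s)\le1\}<\infty
\end{equation}
and suppose only that $\lambda>0$. Then $\varphi(\lambda)\le1$ and $\varphi<1$ on $(0,\lambda)$. Let $\varphi_*:=\min_{[0,\lambda]}\varphi$. Choose a small $\delta_0>0$ such that $\re\varphi\ge\varphi_*/2$ on
$$
\mathcal R:=\{z:0\le\re z\le\lambda,\ |\operatorname{Im}z|\le\delta_0\},
$$
and put $\Lambda:=\log\varphi=-J'$ there. Let
$$
\Pi_n(z):=\e e^{zT_n/n}=\prod_{j=1}^n\varphi(zj/n).
$$
For $s\in(0,\lambda]$ let $\pr_{n,s}$ have density $e^{sT_n/n}/\Pi_n(s)$ with respect to $\pr$. Under this measure the increments are independent, $X_{n-j+1}$ is tilted with parameter $sj/n$ for $1\le j\le n$, and later increments keep their law.

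\subsection{The normalising product}
\begin{lemma}\label{L:sum}
For real $v$ and $iv,z\in\mathcal R$ with $\re z>0$,
$$
\sum_{j=1}^n\Lambda\Big(iv+\frac jn(z-iv)\Big)=-n\frac{J(z)-J(iv)}{z-iv}+r_n(v,z),
$$
where, with $\{\cdot\}$ denoting the fractional part,
$$
r_n(v,z):=\int_0^1\{nu\}\frac d{du}\Lambda(iv+u(z-iv))\,du.
$$
Moreover, $r_n(v,z)\to\frac12(\Lambda(z)-\Lambda(iv))$ uniformly in $v$ and $z$.
\end{lemma}
\begin{proof}
The identity is integration by parts on each interval $[(j-1)/n,j/n]$. The derivative under the integral is bounded by $C\e|X|(1+e^{\lambda uX})$. This is integrable in $u$, since $\int_0^1\lambda|X|e^{\lambda uX}du=|e^{\lambda X}-1|$. Hence the derivative is a continuous function of $(v,z)$ with values in $L^1[0,1]$, and it ranges over a relatively compact set. It remains to note that $\{nu\}\to1/2$ weak-$*$ in $L^\infty[0,1]$.
\end{proof}

With $r_n(z):=r_n(0,z)$ we get $\Pi_n(z)=\exp\{-nJ(z)/z+r_n(z)\}$. Hence, for $a>0$,
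\begin{equation}\label{weight}
e^{-sa/n}\Pi_n(s)=\exp\Big\{-2\sqrt{aJ(s)}-\frac{J(s)}s\frac{(n-\nu)^2}n+r_n(s)\Big\},\quad\nu:=s\sqrt{\frac a{J(s)}}.
\end{equation}
We shall combine this with the Chebyshev inequality
\begin{equation}\label{cheb}
\pr(ny+T_n\ge a)\le e^{sy-sa/n}\Pi_n(s).
\end{equation}

\subsection{Characteristic functions}
We say that $X$ is lattice if $X\in b+d\mathbb Z$ a.s. for some real $b$ and $d>0$, and then we take $d$ maximal. A lattice $X$ is arithmetic exactly when $b/d$ is rational. Let $v_0=\pi/d$ in the lattice case, and let $v_0>0$ be arbitrary otherwise.

\begin{lemma}\label{L:cf}
There is $c>0$ such that, for all $n\ge6$, every interval $I\subset[1,n]$ of at least $n/3$ integers, all $u_j\in[0,\lambda]$ and all $|v|,|\xi|\le v_0$,
$$
\prod_{j\in I}\frac{|\varphi(u_j+i(v+j\xi))|}{\varphi(u_j)}\le\exp\{-cn\min(1,v^2+n^2\xi^2)\}.
$$
\end{lemma}
\begin{proof}
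All the tilted laws dominate the measure $\varpi(dy)=\min(1,e^{\lambda y})\pr(X\in dy)$. Therefore $|\varphi(u_j+i\xi)|/\varphi(u_j)\le1-\kappa(\xi)$, where
$$
\kappa(\xi):=\frac12\iint(1-\cos\xi(y-y'))\,\varpi(dy)\varpi(dy').
$$
Since $\varpi$ is equivalent to the law of $X$, we have $\kappa(\xi)\ge c\xi^2$ for $|\xi|\le3v_0/2$. Also $\kappa(\xi_1-\xi_2)\le2\kappa(\xi_1)+2\kappa(\xi_2)$.

If $|\xi|\le v_0/(2n)$, then $\sum_I\kappa(v+j\xi)\ge c\sum_I(v+j\xi)^2\ge cn(v^2+n^2\xi^2)$. Otherwise there is an integer $1\le k\le|I|/2$ with $v_0/18\le k|\xi|\le v_0$. Pairing $j$ with $j+k$ gives $\sum_I\kappa(v+j\xi)\ge\frac14(|I|-k)\kappa(k\xi)\ge cn$.
\end{proof}

Taking $v=0$ and $\xi=w/n$, we obtain, for $n\ge6$,
\begin{equation}\label{decay}
|\Pi_n(s+iw)|\le\Pi_n(s)e^{-cnw^2},\qquad s+iw\in\mathcal R.
\end{equation}
Next let $\mathbf Y$ be the contribution to $(S_n,T_n)$ of at least $n/3$ consecutive increments. The bound of the lemma has integral $O(n^{-2})$. Testing against a nonnegative function whose Fourier transform is supported in $[-v_0,v_0]^2$ gives
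\begin{equation}\label{conc}
\sup_{\mathbf p\in\mathbb R^2}\pr_{n,s}(\mathbf Y\in\mathbf p+[0,1]^2)\le Cn^{-2},\qquad s\in(0,\lambda].
\end{equation}

From now on $\mathcal K$ is a compact subset of $(0,\lambda)$, and $J,J',J''$ without an argument are evaluated at $s$. Put
$$
D:=\frac{J'^2}{2J}-J'',\quad(m_1,m_2):=\Big(-\frac{J'}s,\frac J{s^2}-\frac{J'}s\Big),\quad\mathbf e=(e_1,e_2):=\Big(\frac{J'}s,\frac{J'}s-\frac{2J}{s^2}\Big),
$$
\begin{equation}\label{form}
\Sigma_s(v,w):=\frac{\mu v^2+D(v+w)^2}s-\frac s{2J}(e_1v+e_2w)^2.
\end{equation}

\begin{lemma}\label{L:clt}
Uniformly in $s\in\mathcal K$ and in bounded $v,w$,
$$
\e_{n,s}\exp\Big\{iv\frac{S_n-nm_1}{n^{1/2}}+iw\frac{T_n-n^2m_2}{n^{3/2}}\Big\}\to e^{-\Sigma_s(v,w)/2}.
$$
Moreover, $\Sigma_s(v,w)\ge c(v^2+w^2)$ for all $s\in(0,\lambda)$. In particular $D>0$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:sum}, as $n\to\infty$ and $v,w\to0$,
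\begin{equation}\label{logcf}
\log\e_{n,s}e^{ivS_n+iwT_n/n}=-n\frac{J(s+i(v+w))-J(iv)}{s+iw}+n\frac{J(s)}s+o(1).
\end{equation}
Since $\mu<\infty$, we have $J(iv)=-\mu v^2/2+o(v^2)$. By Taylor's formula the right hand side of \eqref{logcf} is
$$
in(m_1v+m_2w)-\frac n{2s}\Big(\mu v^2-J''(v+w)^2+\frac{2J'}s(v+w)w-\frac{2J}{s^2}w^2\Big)
$$
up to $o(1+n(v^2+w^2))$. The last bracket equals $s\Sigma_s(v,w)$. The lower bound follows from Lemma \ref{L:cf}.
\end{proof}

Let $f_s$ be the limiting Gaussian density and $f_{s,2}$ its second marginal. Add to the limiting vector an independent $N(0,s/(2J))$ multiple of $\mathbf e$. By \eqref{form} the sum has covariance form $(\mu v^2+D(v+w)^2)/s$. Evaluating its density and its second marginal at zero, we get
\begin{equation}\label{gauss}
\int_{\mathbb R}e^{-Ju^2/s}f_s(u\mathbf e)\,du=\frac{s^{3/2}}{\sqrt{4\pi\mu JD}},\qquad
\int_{\mathbb R}e^{-Ju^2/s}f_{s,2}(ue_2)\,du=\frac s{\sqrt{2JD}}.
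\end{equation}

\begin{lemma}\label{L:pos}
For all large $n$, all $s\in\mathcal K$ and $1\le k\le n$,
$$
\pr_{n,s}(S_n-S_{n-k}\ge0)\le e^{-ck}.
$$
\end{lemma}
\begin{proof}
For small $\beta>0$ the probability is at most $\exp\sum_{j\le k}(\Lambda(sj/n+\beta)-\Lambda(sj/n))$. By convexity the summands increase with $j$, so their average over $j\le k$ is at most their average over $j\le n$. The latter tends to $s^{-1}\int_0^\beta(\Lambda(s+u)-\Lambda(u))\,du$. Since $\Lambda(s)<0=\Lambda(0)$, this is negative for small $\beta$, uniformly on $\mathcal K$.
\end{proof}

\section{Local limit theorems}
We have $\e M<\infty$, because $\sum_k\e e^{\lambda S_k/2}<\infty$. Also $M$ has the same law as $(M+X)^+$. Hence
\begin{equation}\label{flux}
\int_{\mathbb R}\omega(u)\,du=\e(M+X)^-=\e(M+X)^+-\e(M+X)=\mu.
\end{equation}
In the arithmetic case, likewise, $\sum_{u\in y+\mathbb Z}\omega(u)=\mu$ for every real $y$. In particular, $\chi\equiv1$ if $d=1$.

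Fix $h>0$. In the non-lattice case let $\Omega\equiv\mu$ and $\Upsilon\equiv h$. In the lattice case let
$$
\Omega(u):=d\sum_{k\in\mathbb Z}\omega(u+kd),\qquad\Upsilon(u):=d\,\#\big((u+d\mathbb Z)\cap(0,h]\big).
$$
These functions are $d$-periodic and have bounded variation on a period. Their mean values are $\mu$ and $h$. Put
$$
\Omega_n(y,a):=\Omega(y+nb)\,\Upsilon\big(ny+bn(n+1)/2-a\big).
$$

\begin{proposition}\label{P:llt}
Uniformly in $s\in\mathcal K$, $y\ge0$ and $a\in\mathbb R$,
\begin{multline*}
n^2\pr_{n,s}(a<ny+T_n\le a+h,\ \tau_y=n+1)\\
=\Omega_n(y,a)\,f_s\Big(\frac{-y-nm_1}{n^{1/2}},\frac{a-ny-n^2m_2}{n^{3/2}}\Big)+o(1).
\end{multline*}
The left hand side is bounded uniformly in $n,y,a$ and $s\in(0,\lambda]$.
\end{proposition}
\begin{proof}
Let $E:=\{a<ny+T_n\le a+h,\ 0<y+S_n\le-X_{n+1}\}$. We have $\sum_{k\ge0}\pr(X\le-k)<\infty$. So, by \eqref{conc}, the probability of $E$ is at most $Cn^{-2}$, even conditionally on all increments $X_1,\dots,X_n$ outside a block of $n/3$ consecutive ones. This proves the last claim.

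Fix $r$ and replace the event in the proposition by
$$
E_r:=E\cap\{y+S_{n-k}>0\text{ for all }0\le k\le r\}.
$$
If $E_r$ occurs and $\tau_y\le n$, then $S_n-S_{n-k}>0$ for some $k>r$. For $k\le n/2$ this event is independent of the first half of the increments. By Lemma \ref{L:pos} the error is therefore at most
\begin{equation}\label{err}
Cn^{-2}\sum_{k>r}e^{-ck}+\sum_{k>n/2}e^{-ck}.
\end{equation}

Let $\mathbf Y$ be the contribution of the first $n-r$ increments to $(S_n,T_n)$. Write $f_s[\mathbf p]$ for the value of $f_s$ at $\mathbf p$, centred and scaled as in Lemma \ref{L:clt}. The characteristic function of $\mathbf Y$ has the limit given by that lemma and is dominated as in Lemma \ref{L:cf}. In the lattice case, Fourier inversion over $[-\pi/d,\pi/d]^2$ gives
$$
n^2\pr_{n,s}(\mathbf Y=\mathbf p)=d^2f_s[\mathbf p]+o(1),
$$
uniformly on the coset of $d\mathbb Z^2$ that carries $\mathbf Y$. In the non-lattice case, as in Stone's theorem \cite{S65}, inversion gives
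$$
n^2\e_{n,s}F(\mathbf Y-\mathbf p)=f_s[\mathbf p]\int F+o(1),
$$
uniformly in $\mathbf p$, for Schwartz functions $F$ with compactly supported Fourier transform. Such functions are dense in the Schwartz space. By \eqref{conc} the relation extends to all directly Riemann integrable $F$.

Now condition on $X_{n-r+1},\dots,X_n$, whose joint law tends in total variation to their law under $\pr$. We obtain the asserted formula for $E_r$, with $\omega$ replaced by $\omega_r(u):=\pr(\max_{0\le k\le r}S_k<u\le-X)$. The resulting change in $\Omega$ is at most $C\e(1+|X|)\,\pr(\max_{k\le r}S_k\ne M)$. In view of \eqref{err}, it remains to let $r\to\infty$.
\end{proof}

We now sum over the duration. For $s\in(0,\lambda)$ and $t>0$ let
\begin{equation}\label{param}
y=\frac{J'(s)}t,\qquad a=\frac{J(s)}{t^2},\qquad H(y,a):=\sqrt{\frac{\mu t\varphi(s)}{4\pi JD}}\;e^{sy-2\sqrt{aJ}}.
\end{equation}
Then $\nu=s/t$ in \eqref{weight}. Since $(J'/\sqrt J)'=-D/\sqrt J<0$, the pair $(y,a)$ determines $(s,t)$. In the arithmetic case put, for integers $y$ and $a$,
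$$
\chi(y,a):=\frac1{2\mu}\sum_{n=1}^{2d}\Omega(y+nb)\,\mathbf 1\{ny+bn(n+1)/2\equiv a\bmod d\}.
$$

\begin{proposition}\label{P:high}
The following statements hold as $t\to0$, uniformly in $s\in\mathcal K$.

{\rm(i)} $U(y,a+u/t)\sim e^{-u}H(y,a)$, uniformly for bounded $u$.

{\rm(ii)} If $X$ is not arithmetic, then $\pr(a<A(y)\le a+h)\sim htH(y,a)$. If $X$ is arithmetic and $y,a$ are integers, then $\pr(A(y)=a)=(\chi(y,a)+o(1))\,tH(y,a)$.

{\rm(iii)} Let $k$ run over a set of positive integers containing all integers in $[0.9\nu,1.1\nu]$, and let $\delta_k\le\delta_0$ be bounded away from zero. Then
$$
\sum_k\frac1{2\pi i}\int_{s-i\delta_k}^{s+i\delta_k}\sqrt{\frac\zeta{k^3}}\,e^{\zeta y-\zeta a/k}\Pi_k(\zeta)\,d\zeta\sim t\sqrt{\frac{2\pi}\mu}\,H(y,a).
$$
With absolute values inside the integrals, the sum is at most $C_0+o(1)$ times the right hand side. The constant $C_0$ is the same for all $\mathcal K\subset[\lambda/2,\lambda)$.
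\end{proposition}
\begin{proof}
For a Borel set $\mathcal B\subset\mathbb R$ and $a$ large enough that $0\notin a+\mathcal B$,
\begin{multline}\label{tilt}
\pr(A(y)\in a+\mathcal B)=\sum_{n\ge1}e^{sy-sa/n}\Pi_n(s)\\
\times\e_{n,s}\big[e^{-s(ny+T_n-a)/n};\ ny+T_n\in a+\mathcal B,\ \tau_y=n+1\big].
\end{multline}
Write $n=\nu+u'\sqrt\nu$. By \eqref{weight} and the uniform bound in Proposition \ref{P:llt}, the terms with $|u'|>K$ contribute, in (i) and (ii), a fraction of the asserted order that tends to zero as $K\to\infty$. For bounded $u'$,
$$
e^{sy-sa/n}\Pi_n(s)\sim\sqrt{\varphi(s)}\,e^{sy-2\sqrt{aJ}}e^{-Ju'^2/s}.
$$
The argument of $f_s$ in Proposition \ref{P:llt} is then $u'\mathbf e+o(1)$, also when $a$ is changed by $O(\nu)$.

Take first $\mathcal B=(0,h]$. Suppose that the averages of $\Omega_n(y,a)$ over $L$ consecutive values of $n$ tend uniformly to $\overline\Omega$ as $L\to\infty$. Then \eqref{tilt} and \eqref{gauss} give
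$$
\pr(a<A(y)\le a+h)=(\overline\Omega/\mu+o(1))\,tH(y,a).
$$
In the non-lattice case $\overline\Omega=\mu h$. If $b/d$ is irrational, the points
$$
\big(y+nb,\ ny+bn(n+1)/2-a\big)
$$
are equidistributed modulo $d\mathbb Z^2$ by Weyl's theorem. This holds uniformly in $y$, $a$ and the starting index, because Weyl's bound for a polynomial exponential sum depends only on the leading coefficient. So again $\overline\Omega=\mu h$. In the arithmetic case we use the interval $(a-1,a]$. The sequence $\Omega_n$ then has period $2d$ and average $\mu\chi(y,a)$. This proves (ii).

For (i), cut $\mathcal B=(u/t,\infty)$ into intervals of length $d$, or of length one in the non-lattice case. For bounded $u'$ the expectation in \eqref{tilt} equals
$$
e^{-u}t^{-1}n^{-2}\big(\Omega(y+nb)f_s(u'\mathbf e)+o(1)\big).
$$
The averages of $\Omega(y+nb)$ tend to $\mu$ in all cases, by \eqref{flux} and the remark after it. Now (i) follows in the same way as (ii).

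In (iii) put $k=\nu+u'\sqrt\nu$ and $\zeta=s+iw/\sqrt k$. Then
$$
e^{\zeta y-\zeta a/k}\Pi_k(\zeta)=e^{sy-sa/k}\Pi_k(s)\,\e_{k,s}e^{iw(T_k+ky-a)/k^{3/2}},
$$
and the last factor is $\exp\{-iwu'e_2-w^2\Sigma_s(0,1)/2\}+o(1)$. The bounds \eqref{weight} and \eqref{decay} justify dominated convergence, and the second integral in \eqref{gauss} gives the asymptotics. Taking absolute values replaces $D/s$ in this computation by $\Sigma_s(0,1)$. By \eqref{form} and Lemma \ref{L:clt}, the ratio of these two numbers is $1+se_2^2/(2J\Sigma_s(0,1))$, which is bounded on $[\lambda/2,\lambda)$.
\end{proof}

\section{Proofs of the main results}
Put $N:=2\lambda\sqrt x/\theta$. This is the value of $\nu$ for $s=\lambda$ and $a=x$. We call a quantity \emph{negligible} if it is $O(e^{-\theta\sqrt x-cN})$ for some $c>0$.

\subsection{Proof of Theorem \ref{T2}}\label{S:loc}
Assume \eqref{cramer}, so that $J'(\lambda)=0$. Then every pair $(y,a)$ with $y/\sqrt a$ positive and small has the form \eqref{param}, and $s\to\lambda$ as $y/\sqrt a\to0$.

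Choose $c_1>0$ with $p:=\pr(c_1\le X\le2c_1)>0$. For small $\gamma>0$ we have $U(0,x)\ge p^{\lceil\gamma N\rceil}U(c_1\gamma N,x)$. By Proposition \ref{P:high}(i) the last factor eventually exceeds $e^{-\theta\sqrt x}$. Hence
\begin{equation}\label{lower}
U(0,x)\ge e^{-\theta\sqrt x-o(N)}.
\end{equation}

Fix a small $\eta>0$. Since $J'(\lambda)=0$, there is $\beta\in(0,\eta)$ with
$$
\theta\sqrt x-2\sqrt{xJ(\lambda-\beta)}\le\beta\eta N/3.
$$
Let $c_0:=-\Lambda(\lambda/2)/\lambda>0$. Choose $\eta_1\in(0,\eta)$ so small that $\eta_1\log(1/\varphi_*)\le\beta\eta/3$ and
\begin{equation}\label{super}
\varphi(u-\lambda/2)/\varphi(u)\le e^{-\lambda c_0/2}\quad\text{for }\lambda(1-2\eta_1)\le u\le\lambda.
\end{equation}
Put $\ell:=\lfloor\eta_1N\rfloor$ and
$$
G:=\{(y',a'):c_0\eta_1N/4\le y'\le3\eta N,\ |a'-x|\le3\eta N^2\}.
$$
We write $o_\eta$ for any quantity that satisfies $\lim_{\eta\to0}\limsup_{x\to\infty}|o_\eta|=0$. On $G$ the parameter $s$ of \eqref{param} stays in a compact subset of $(\lambda/2,\lambda)$ that does not depend on $x$, and, uniformly on $G$,
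\begin{equation}\label{onG}
s=\lambda+o_\eta,\qquad tN=\lambda+o_\eta.
\end{equation}

Call a triple $(j,y,a)$ of functions of $x$ \emph{admissible} if
$$
j=\ell-O(1),\qquad-O(1)\le y\le o(N),\qquad a=x+O(N).
$$
Our estimates hold for all such functions, and hence uniformly over ranges of this form. Given an admissible triple, put
$$
Z_j:=(y+S_j,\ a-jy-T_j),\qquad F_n(z):=\e\big[e^{z(ny+T_n-a)/n}\mid X_1,\dots,X_j\big].
$$

\begin{lemma}\label{L:good}
The following sum is negligible:
$$
\sum_{N/2\le n\le2N}\e\big[\min(F_n(\lambda),F_n(\lambda-\beta));\ Z_j\notin G\big].
$$
\end{lemma}
\begin{proof}
Let $Y:=(T_j+(n-j)S_j)/n$ and
$$
E_1:=\{S_m<c_0(m-j/2)\text{ for some }m\le j\},\qquad E_2:=\{Y>\eta N\}.
$$
Outside $E_1\cup E_2$ we have $c_0j/2\le S_j\le2\eta N$ and $0\le T_j\le2\eta N^2$. So $Z_j\in G$ there, for large $x$.

By \eqref{super}, the sequence $\exp\{-\lambda(S_m-c_0m)/2\}$, $m\le j$, is a supermartingale under $\pr_{n,\lambda}$. Therefore
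$$
\e[F_n(\lambda);E_1]=e^{\lambda y-\lambda a/n}\Pi_n(\lambda)\pr_{n,\lambda}(E_1)\le Ce^{\lambda y-\theta\sqrt x-\lambda c_0j/4}.
$$
Now let $s=\lambda-\beta$. Since $\e e^{\lambda Y}\le1$, we have $\e[e^{sY};E_2]\le e^{-\beta\eta N}$. Also
$$
F_n(s)\le e^{sY}e^{sy-sa/n}\Pi_n(s)\varphi_*^{-j}.
$$
By \eqref{weight} and the choice of $\beta$ and $\eta_1$, this gives $\e[F_n(s);E_2]\le Ce^{sy-\theta\sqrt x-\beta\eta N/3}$.
\end{proof}

Let $y\ge0$ and fix $K>0$. By \eqref{weight} and \eqref{cheb}, the values $n\notin[N/2,2N]$ of $\tau_y-1$ contribute negligibly to $\pr(A(y)\ge a-KN)$. For the other $n$, the conditional probability of $\{ny+T_n\ge a-KN\}$ given $X_1,\dots,X_j$ is at most $CF_n(s)$ for every $s\in(0,\lambda]$. So Lemma \ref{L:good} shows that
\begin{equation}\label{bad}
\pr\big(A(y)\ge a-KN,\ \{Z_j\notin G\}\cup\{\tau_y\le j\}\big)\quad\text{is negligible.}
\end{equation}

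Take $(j,y,a)=(\ell,0,x)$. By the Markov property, for $\mathcal B\subset[-KN,\infty)$ and up to a negligible error,
$$
\pr(A_\tau\in x+\mathcal B)=\e\Big[\pr(A(y')\in a'+\mathcal B)\big|_{(y',a')=Z_\ell};\ Z_\ell\in G,\ \tau>\ell\Big].
$$
Compare $\mathcal B=(0,h]$ and $\mathcal B=(0,\infty)$, using Proposition \ref{P:high}, \eqref{lower} and \eqref{onG}. For non-arithmetic $X$ this gives
$$
\pr(x<A_\tau\le x+h)=(1+o_\eta)\frac{h\lambda}N\,U(0,x),\qquad\frac\lambda N=\frac\theta{2\sqrt x}.
$$
It remains to let $\eta\to0$. In the arithmetic case take $\mathcal B=\{0\}$. We have $Z_\ell\equiv(\ell b,\,x-b\ell(\ell+1)/2)$ modulo $d$, and the substitution $n\mapsto n+\ell$ shows that $\chi(Z_\ell)=\chi(x)$. Theorem \ref{T2} is proved.

The choice $\mathcal B=(uN,\infty)$ gives in the same way, uniformly for bounded $u$,
\begin{equation}\label{ratio}
U(0,x+uN)\sim e^{-\lambda u}U(0,x).
\end{equation}

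\subsection{Proof of Theorem \ref{T1}}
We compare both sides of \eqref{main} with the same auxiliary quantity. Let $\delta>0$ be small, let $\mathcal C$ be the segment from $\lambda-i\delta$ to $\lambda+i\delta$, and let $\Delta:=\{z:|z-\lambda|<2\delta\}$. For a sequence $g=(g_n)$ of functions on $\mathcal C$ define
$$
\mathcal L(g,y):=\frac{\sqrt{2\mu}}\theta\sum_{N/2\le n\le2N}\frac1{2\pi i}\int_{\mathcal C}\sqrt{\frac{xz}{\pi n^3}}\,g_n(z)\,e^{zy-zx/n}\Pi_n(z)\,dz.
$$
Put $L(y):=\mathcal L(1,y)$, which is real by symmetry. Let $L^*(y)$ be the supremum of $|\mathcal L(g,y)|$ over all $g$ such that every $g_n$ is analytic in $\Delta$ and bounded there by one. Finally, let
$$
W_j(y,a):=\e[U(Z_j);\ Z_j\in G].
$$

\begin{lemma}\label{L:W}
For admissible triples with $a=x+o(N)$ we have $W_j(y,a)\ge e^{-\theta\sqrt x-o(N)}$ and
$$
L(y)=(1+o_\eta)W_j(y,a),\qquad L^*(y)\le(C_0+o_\eta)W_j(y,a).
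$$
The constant $C_0$ does not depend on $\delta$.
\end{lemma}
\begin{proof}
For $y\ge0$ the lower bound follows from \eqref{bad} and \eqref{lower}. A bounded negative $y$ is reduced to this case by requiring the first $O(1)$ increments to lie in $[c_1,2c_1]$.

We have $e^{zy-zx/n}\Pi_n(z)=e^{z(a-x)/n}\e F_n(z)$, and the first factor on the right is $1+o(1)$ uniformly in $\Delta$. Interchange the expectation and the integral. With $(y',a')=Z_j$, $k=n-j$ and $\zeta=zk/n$,
$$
F_n(z)=e^{\zeta y'-\zeta a'/k}\Pi_k(\zeta).
$$
This function is analytic for $0<\re z<\lambda n/k$ and convex on the real axis. By \eqref{decay}, $|F_n(u+iw)|\le F_n(u)e^{-cNw^2}$ for $|w|\le\delta$. Hence $\mathcal C$ may be moved horizontally to the line $\re z=\lambda'$, for any $\lambda'<\lambda n/k$ with $|\lambda'-\lambda|<\delta$. The error is at most
\begin{equation}\label{horiz}
Ce^{-c\delta^2N}\big(F_n(\lambda)+F_n(\lambda')\big).
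\end{equation}
The term with $F_n(\lambda)$ has negligible expectation.

If $Z_j\notin G$, choose $\lambda'\in\{\lambda,\lambda-\beta\}$ to minimise $F_n(\lambda')$. By Lemma \ref{L:good} the total contribution of this event is negligible.

If $Z_j\in G$, choose $\lambda'=sn/k$, where $(s,t)$ corresponds to $Z_j$. By \eqref{onG} this is allowed once $\eta$ is small compared with $\delta$. By \eqref{weight}, $F_n(\lambda')\le CN^{1/2}H(Z_j)$ for fixed $\eta$, so the second term in \eqref{horiz} sums to $o(H(Z_j))$. On the new segment $\re\zeta=s$, and $\sqrt{z/n^3}\,dz=\sqrt{\zeta/k^3}\,d\zeta$. Proposition \ref{P:high}(iii) now shows that for $g=1$ the sum over $n$ is asymptotic to
$$
\frac{\sqrt{2\mu}}\theta\sqrt{\frac x\pi}\;t\sqrt{\frac{2\pi}\mu}\,H(Z_j)=\frac{tN}\lambda H(Z_j)=(1+o_\eta)U(Z_j).
$$
For $|g_n|\le1$ it is at most $C_0+o(1)$ times this quantity in modulus. Taking expectations completes the proof, since negligible terms are $o(W_j(y,a))$.
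\end{proof}

The functions $L$ and $L^*$ do not depend on $\eta$. Thus, for $-O(1)\le y\le o(N)$ and large $x$,
\begin{equation}\label{Lstar}
L(y)\ge e^{-\theta\sqrt x-o(N)},\qquad L^*(y)\le2C_0L(y).
\end{equation}
By \eqref{decay}, changing $\delta$ changes $L(y)$ by a negligible amount. For bounded $u$, apply \eqref{Lstar} to $g_n(z)=e^{zu}-e^{\lambda u}$, which is $O(\delta)$ in $\Delta$, and let $\delta\to0$. This gives
\begin{equation}\label{shift}
L(y+u)\sim e^{\lambda u}L(y),\qquad\text{uniformly for bounded }u.
\end{equation}

\begin{lemma}\label{L:q}
As $x\to\infty$, $U(0,x)\sim qL(0)$.
\end{lemma}
\begin{proof}
Fix $k$ and put $\Xi:=W_{\ell-k}(S_k,x-T_k)/L(0)\ge0$. By the Markov property, $\e\Xi=W_\ell(0,x)/L(0)=1+o_\eta$. By Lemma \ref{L:W} and \eqref{shift}, $\Xi=(1+o_\eta)e^{\lambda S_k}$ pointwise, with a deterministic bound on the upper limit of the error. Since $\e e^{\lambda S_k}=1$, Fatou's lemma on $\{\tau>k\}$ and on its complement yields
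\begin{equation}\label{fatou}
\e[\Xi;\tau>k]=\e[e^{\lambda S_k};\tau>k]+o_\eta=1-\e[e^{\lambda S_\tau};\tau\le k]+o_\eta.
\end{equation}
By \eqref{bad}, up to a negligible error,
$$
L(0)\,\e[\Xi;\tau>k]=U(0,x)+R,\qquad R:=\e[U(Z_\ell);\ Z_\ell\in G,\ k<\tau\le\ell].
$$

To bound $R$, note that $U(0,(r+1)^2)/U(0,r^2)\to e^{-\theta}$ by \eqref{ratio}, and that $U(0,\cdot)$ is positive and monotone. Iterating, we find constants $c_2<C_2$, independent of $\eta$, such that for $x\ge1$ and all real $w$
\begin{equation}\label{potter}
U(0,x+w)\le C_2U(0,x)\big(e^{-C_2w/N}+e^{-c_2w/N}+e^{-c_2N}\big).
\end{equation}
Now $R$ is at most the probability of the following event: $k<\tau\le\ell$, the walk is positive from time $\ell$ up to some time $n\ge\ell$, and $T_n>x$. By \eqref{weight} and \eqref{cheb} we may assume $n\ge N/2$. Let $m\in(k,\ell)$ be the last time before $\ell$ with $S_m\le0$. The walk $S_{m+\cdot}-S_m$ is positive for at least $n-m\ge N/4$ steps, and its area over these steps is $T_n-T_m-(n-m)S_m$. With $c_3:=\min(1/4,\lambda/(2C_2))$ we therefore have, up to a negligible error,
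$$
R\le\sum_{k<m<\ell}\e\,U(0,\,x-T_m-c_3NS_m).
$$
Apply \eqref{potter} and take $\eta\le\lambda/(4C_2)$. Each of the two resulting exponential moments is a product of $m$ values of $\varphi$ at points of $[c_2c_3,3\lambda/4]$. Hence $R\le C(e^{-ck}+o(1))U(0,x)$, with $c$ and $C$ independent of $k$ and $\eta$. Combining this with \eqref{fatou}, and letting $\eta\to0$ and then $k\to\infty$, proves the lemma.
\end{proof}

It remains to remove the remainder $r_n$ from $\Pi_n(z)=e^{-nJ(z)/z+r_n(z)}$. We know only that $L(0)\ge e^{-\theta\sqrt x-o(N)}$, so the integral defining $L(0)$ may involve heavy cancellation and a pointwise bound on $r_n$ is not enough. Instead we expand $r_n$ in the large jumps and estimate each term through $L^*$.

\begin{lemma}\label{L:rem}
As $x\to\infty$, $\mathcal L(e^{-r_n},0)\sim L(0)$.
\end{lemma}
\begin{proof}
The $r_n$ are uniformly bounded on $\mathcal R$. So, by \eqref{decay}, a change of $\delta$ alters both sides negligibly. Fix a small $\varepsilon>0$ and choose $K$ with $\e[e^{\lambda X};|X|>K]<\varepsilon$. Put
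$$
\Theta(du):=\pr(X\in du,\,X>K),\qquad\varphi_K(z):=\e[e^{zX};X\le K].
$$
The function $\varphi_K$ is analytic for $\re z>0$ and continuously differentiable for $\re z\ge0$. On $[0,\lambda]$ we have $\varphi_K\ge\varphi_*-\varepsilon$, and $\int_0^1\lambda|\varphi_K'(\lambda u)|\,du\le\e|e^{\lambda X}-1|\le2$. We may therefore take $\delta$ so small that, for $z\in\Delta$ and $u\in[0,1]$,
\begin{equation}\label{disc}
\re\varphi_K(zu)\ge\frac{\varphi_*}2,\qquad\int_0^1|z\varphi_K'(zu)|\,du\le3,\qquad|z|\le2\re z,
\end{equation}
and also $|\log(\varphi_K(z)/\varphi_K(0))|\le2\varepsilon$.

\emph{Step 1.} We show that for large $x$, simultaneously for all $k\ge1$,
\begin{equation}\label{jumps}
\int L^*(y)\,\Theta^{*k}(dy)\le(2C_0+1)(2\varepsilon)^kL(0).
\end{equation}
First fix $\gamma>0$ and let $y\ge\gamma N$. Choose $\beta'\in(0,\delta)$ with
$$
\theta\sqrt x-2\sqrt{xJ(\lambda-\beta')}\le\beta'\gamma N/2,
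$$
and move $\mathcal C$ to the line $\re z=\lambda-\beta'$. Then \eqref{weight} and \eqref{decay} show that $\sup_{y\ge\gamma N}e^{-\lambda y}L^*(y)$ is negligible. By \eqref{Lstar} and a diagonal argument there is $\gamma_x\to0$ such that, for large $x$,
\begin{equation}\label{far}
L^*(y)\le e^{\lambda y}L(0)\quad\text{for all }y>\gamma_xN.
\end{equation}

Next let $0\le y\le\gamma_xN$. The Markov property gives
$$
W_\ell(y,x)=\e\,W_{\ell-1}(y+X,\,x-y-X).
$$
Restrict the expectation to $X\ge-K$ and $y+X\le\gamma_xN+K$, apply Lemma \ref{L:W}, and let $\eta\to0$. Uniformly in $y$,
$$
\e[L(y+X);\,|X|\le K]+\e[L(y+X);\,X>K,\ y+X\le\gamma_xN]\le(1+o(1))L(y).
$$
By \eqref{shift} the first term is at least $(1-\varepsilon+o(1))L(y)$. So the second is at most $2\varepsilon L(y)$ for large $x$. Since $\Theta$ lives on the positive half-line, iteration gives
$$
\int_{[0,\gamma_xN]}L(y)\,\Theta^{*k}(dy)\le(2\varepsilon)^kL(0).
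$$
Together with \eqref{Lstar}, \eqref{far} and $\int e^{\lambda y}\Theta^{*k}(dy)\le\varepsilon^k$, this proves \eqref{jumps}.

\emph{Step 2.} For $z\in\mathcal C$ and $u\in[0,1]$, the logarithmic series gives
$$
\Lambda(zu)=\log\varphi_K(zu)+\sum_{k\ge1}\frac{(-1)^{k-1}}k\int\frac{e^{zuy}}{\varphi_K(zu)^k}\,\Theta^{*k}(dy).
$$
Inserting this in the definition of $r_n$, we obtain
\begin{equation}\label{expand}
r_n(z)=r_n^0(z)+\sum_{k\ge1}\int g_{n,k,y}(z)\,e^{zy}\,\Theta^{*k}(dy),
\end{equation}
where
\begin{align*}
r_n^0(z)&:=\int_0^1\{nu\}\frac d{du}\log\varphi_K(zu)\,du,\\
g_{n,k,y}(z)&:=\frac{(-1)^{k-1}}k\int_0^1\{nu\}\frac d{du}\Big(\frac{e^{-z(1-u)y}}{\varphi_K(zu)^k}\Big)du.
\end{align*}
These functions are analytic in $\Delta$. By \eqref{disc},
$$
|g_{n,k,y}|\le2(2/\varphi_*)^k+3(2/\varphi_*)^{k+1}\le C_3^k,\qquad C_3:=20/\varphi_*^2.
$$
The same bound holds with absolute values under the integral, which justifies the interchanges in \eqref{expand} when $C_3\varepsilon<1$. As in Lemma \ref{L:sum}, $r_n^0\to\frac12\log(\varphi_K/\varphi_K(0))$ uniformly in $\Delta$. So $|e^{-r_n^0}-1|\le2\varepsilon$ for large $n$.

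Now expand the exponential of the series in \eqref{expand} and apply $\mathcal L$ term by term. Writing $k=k_1+\dots+k_m$, we get
$$
|\mathcal L(e^{-r_n},0)-L(0)|\le2\varepsilon L^*(0)+2\sum_{m\ge1}\frac1{m!}\sum_{k_1,\dots,k_m\ge1}C_3^k\int L^*(y)\,\Theta^{*k}(dy).
$$
By \eqref{Lstar} and \eqref{jumps} the right hand side is at most
$$
\Big(4C_0\varepsilon+2(2C_0+1)\Big[\exp\Big\{\sum_{k\ge1}(2C_3\varepsilon)^k\Big\}-1\Big]\Big)L(0).
$$
The constants $C_0$ and $C_3$ do not depend on $\varepsilon$, $K$ or $\delta$, so the lemma follows.
\end{proof}

We can now prove \eqref{main}. By definition,
$$
\mathcal L(e^{-r_n},0)=\frac{\sqrt{2\mu}}{2\pi i\theta}\int_{\mathcal C}\sum_{N/2\le n\le2N}\phi_z(n)\,dz,\qquad\phi_z(u):=\sqrt{\frac{xz}{\pi u^3}}\,e^{-zx/u-uJ(z)/z}.
$$
For $z\in\mathcal C$,
\begin{equation}\label{real}
\re\frac{J(z)}z-\frac{J(\lambda)}\lambda=-\int_0^1\log\frac{|\varphi(zu)|}{\varphi(\lambda u)}\,du\ge0.
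\end{equation}
Hence the sum may be extended to all $n\ge1$ with a negligible error. The function $\phi_z$, set equal to zero for $u\le0$, is a Schwartz function. Use Poisson summation and the formula
$$
\int_0^\infty u^{-3/2}e^{-p_1/u-p_2u}\,du=\sqrt{\pi/p_1}\;e^{-2\sqrt{p_1}\sqrt{p_2}},\qquad\re p_1,\re p_2>0.
$$
They give
$$
\sum_{n\ge1}\phi_z(n)=\sum_{k\in\mathbb Z}\exp\big\{-2\sqrt x\sqrt z\sqrt{J(z)/z+2\pi ik}\big\}.
$$
At $z=\lambda$ we have $\re\sqrt{J(\lambda)+2\pi ik\lambda}\ge\sqrt{J(\lambda)}+2c\sqrt{|k|}$. For small $\delta$, passing to $z\in\mathcal C$ changes the left hand side by at most $c\sqrt{|k|}$ when $k\ne0$. So the terms with $k\ne0$ have a negligible sum. The term with $k=0$ is $e^{-2\sqrt{xJ(z)}}$. Together with Lemmas \ref{L:q} and \ref{L:rem} this proves \eqref{main}.

To prove \eqref{const}, put
$$
\Psi(w):=J(\lambda+iw)-J(\lambda)=-i\int_0^w\Lambda(\lambda+iv)\,dv=o(w).
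$$
As $w\to0$,
\begin{equation}\label{sqrt}
2\sqrt{J(\lambda+iw)}=\theta+(2+o(1))\Psi(w)/\theta.
\end{equation}
If $\varphi'(\lambda)<\infty$, then $\Psi(w)\sim\varphi'(\lambda)w^2/2$. By dominated convergence the integral in \eqref{main} is asymptotic to $\sqrt{\pi\theta/\varphi'(\lambda)}\,x^{-1/4}e^{-\theta\sqrt x}$, and \eqref{const} follows.

If $\varphi'(\lambda)=\infty$, then $\int_0^1u^2\Lambda''(\lambda u)\,du=\infty$. By Fatou's lemma, the expression \eqref{real} at $z=\lambda+iw$, divided by $w^2$, tends to infinity as $w\to0$. That expression also equals $\re\Psi(w)/\lambda+O(w^2)$, so $\re\Psi(w)/w^2\to\infty$. Since $\re\sqrt J\ge\sqrt{\re J}$ and $\delta$ may be taken arbitrarily small, the integral in \eqref{main} is $o(x^{-1/4}e^{-\theta\sqrt x})$. Theorem \ref{T1} is proved.

\subsection{Proof of Theorem \ref{T3}}
(a) In view of \eqref{const}, it suffices to exclude \eqref{KP} when \eqref{cramer} fails. Define $\lambda$ by \eqref{lambda} and put $\theta=2\sqrt{J(\lambda)}$. In this case $\varphi=\infty$ on $(\lambda,\infty)$, and either $\lambda=0$ or $\varphi(\lambda)<1$. So $\pr(X>y)\ge e^{-\lambda y-o(y)}$ along some sequence $y\to\infty$.

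We first show that
\begin{equation}\label{no1}
\limsup_{x\to\infty}x^{-1/2}\log U(0,x)\ge-\theta.
\end{equation}
Use $U(0,x)\ge\pr(X>y)U(y,x)$ along the above sequence. If $\lambda=0$, take $x=y^2/(4\mu)$. Then $U(y,x)\to1$ by the strong law of large numbers, so \eqref{no1} holds with $\theta=0$ and \eqref{KP} is impossible. If $\lambda>0$, fix $s<\lambda$ and take $x=y^2J(s)/J'(s)^2$. By Proposition \ref{P:high}(i) the upper limit in \eqref{no1} is at least $-2\sqrt{J(s)}-(\lambda-s)J'(s)/\sqrt{J(s)}$. Now let $s\uparrow\lambda$.

For $\lambda>0$ it remains to show that
\begin{equation}\label{no2}
U(0,x)=o(x^{-1/4}e^{-\theta\sqrt x}),
\end{equation}
because \eqref{no1} and \eqref{no2} together exclude \eqref{KP}. Formula \eqref{logcf} with $w=0$ holds for $s=\lambda$ as well. It shows that $S_n/n\to\Lambda(\lambda)/\lambda<0$ in $\pr_{n,\lambda}$-probability. By Lemma \ref{L:clt}, the sum of the last $\lfloor n/2\rfloor$ increments also obeys a weak law of large numbers, and hence so does the sum of the others. If $S_n>0$, one of these two sums deviates from its limit by at least $cn$, an event of probability $o(1)$. Applying \eqref{conc} to the other sum, we get
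$$
\sup_a\pr_{n,\lambda}(a<T_n\le a+1,\ \tau=n+1)=o(n^{-2}).
$$
So for $s=\lambda$, $y=0$ and $\mathcal B=(0,\infty)$ the expectation in \eqref{tilt} is $o(n^{-1})$. Summing with the weights \eqref{weight} gives \eqref{no2}.

(b) Consider the walk with increment law $e^{\lambda y}\pr(X\in dy)$, and choose $b_n\to\infty$ with $nV(1/b_n)\to1$. Its value at time $n$, divided by $b_n$, has Laplace transform $(1-V(s/b_n))^n\to e^{-s^\alpha}$ for $s\ge0$. It therefore converges in distribution, and the characteristic functions converge locally uniformly. Since $b_{n+1}\sim b_n$, this means that
$$
\Lambda(\lambda+iw)\sim-e^{-i\pi\alpha/2}V(w),\qquad w\downarrow0.
$$
By Karamata's theorem, $\Psi(w)\sim e^{i\pi(1-\alpha)/2}wV(w)/(1+\alpha)$, and the phase factor has positive real part. Substitute $w=s_xv$ in \eqref{main} and use \eqref{sqrt}. Potter's bounds justify dominated convergence, so
\begin{align*}
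\frac{e^{\theta\sqrt x}}{2\pi s_x}\int_{-\delta}^\delta e^{-2\sqrt{xJ(\lambda+iw)}}\,dw
&\to\frac1\pi\re\int_0^\infty\exp\{-e^{i\pi(1-\alpha)/2}v^{1+\alpha}\}\,dv\\
&=\frac1\pi\,\Gamma\Big(1+\frac1{1+\alpha}\Big)\sin\frac\pi{1+\alpha}.
\end{align*}
By the reflection formula the last expression equals $1/\big((1+\alpha)\Gamma(\alpha/(1+\alpha))\big)$, as required.

\subsection{Proof of Theorem \ref{T4}}
Define $\lambda$ by \eqref{lambda}. If $\lambda=0$, then \eqref{no1} excludes \eqref{KP}. Let $\lambda>0$ and put $\varphi_\sigma(s):=\e e^{s\sigma_1}$. By independence $\varphi_\sigma(\lambda)<\infty$. For all $k$,
$$
\pr(B>u)\le\pr(\tau>k)+\pr(\sigma_1+\dots+\sigma_k>u)\le\varphi_*^k+e^{-\lambda u}\varphi_\sigma(\lambda)^k.
$$
Hence $\pr(B>KN)$ is negligible for $K$ large enough. It follows that \eqref{no1}, and also \eqref{no2}, pass from $A_\tau$ to $A_\tau+B$. So \eqref{KP} is impossible without \eqref{cramer}.

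Assume now \eqref{cramer} and put $\overline b:=\lambda^{-1}\log\varphi_\sigma(\lambda)$. Take $K>\overline b$. We claim that, for every $\gamma>0$,
\begin{equation}\label{busy}
\pr(A_\tau>x-KN,\ |B-\overline bN|>\gamma N)\quad\text{is negligible.}
\end{equation}
Choose $\eta$ small and $\ell$ as in Subsection \ref{S:loc}. By \eqref{weight}, \eqref{cheb} and \eqref{bad}, we may assume that $\tau=n+1$ with $|n-N|\le\eta N$, and that $S_\ell\le3\eta N$. After the change of measure it suffices to show that
\begin{equation}\label{busy2}
\pr_{n,\lambda}\big(S_\ell\le3\eta N,\ |\sigma_1+\dots+\sigma_{n+1}-\overline bN|>\gamma N\big)\le e^{-cN}.
\end{equation}

Under $\pr_{n,\lambda}$ all the $\sigma_j$ and $\vartheta_j$ are independent. For $j\le\ell$ the moments $\e_{n,\lambda}e^{\lambda\vartheta_j/2}$ are bounded by a constant independent of $\eta$. So, outside an event of exponentially small probability,
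$$
0\le\sum_{j\le\ell}\sigma_j=S_\ell+\sum_{j\le\ell}\vartheta_j\le C\eta N.
$$
For $j>\ell$ the tilting parameter of $\sigma_j$ is bounded away from $\lambda$, so these variables have uniformly bounded exponential moments. By Bernstein's inequality, $\sum_{j=\ell+1}^{n+1}\sigma_j$ is within $\eta N$ of its mean, outside an event of exponentially small probability. This mean is
$$
\sum_{j=0}^{n-\ell}(\log\varphi_\sigma)'(\lambda j/n)=\frac n\lambda\log\varphi_\sigma\big(\lambda(1-\ell/n)\big)+O(1)=(\overline b+o_\eta)N.
$$
This proves \eqref{busy2}, and hence \eqref{busy}.

Consequently, up to negligible errors,
$$
U\big(0,x-(\overline b-\gamma)N\big)\le\pr(A_\tau+B>x)\le U\big(0,x-(\overline b+\gamma)N\big).
$$
Using \eqref{lower} and \eqref{ratio} and letting $\gamma\to0$, we obtain
$$
\pr(A_\tau+B>x)\sim e^{\lambda\overline b}\,U(0,x)=\e e^{\lambda\sigma_1}\,\pr(A_\tau>x).
$$
Finally, $\varphi'(\lambda)<\infty$ is equivalent to $\e\sigma_1e^{\lambda\sigma_1}<\infty$. The last assertion of the theorem now follows from Theorem \ref{T3}(a).

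\end{document}
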